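\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\p{\partial}
\def\ep{\varepsilon}
\def\xb{\overline x}
\def\yb{\overline y}
\def\la{\langle}
\def\ra{\rangle}
\def\cE{\mathcal E}
\def\cJ{\mathcal J}
\def\cL{\mathcal L}
\def\cV{\mathcal V}
\def\sM{\mathsf M}
\def\sN{\mathsf N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title{\bf Run in circles: rotating pulses and long time behavior in a host-pathogen coevolution model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlocal system introduced by Alfaro, Lavigne and Roques for the coevolution of a host and a pathogen structured by $n$ traits. Their simulations show a perpetual chase, along a circle if the host has a phenotypic optimum and along a line otherwise. Existence was proved for the line only, by perturbation, after breaking the symmetry of the model. We work with the symmetric model. First, with no small parameter and for every $n\ge2$, we prove that a rotating pulse exists as soon as the stationary state has an unstable mode displacing the mean phenotypes. A companion criterion gives straight pulses. Both criteria hold for the simulated parameter values, and whenever the host growth rate is large. Second, under weak selection, we classify the long time behavior of all solutions with compactly supported data. Below an explicit threshold they come to rest. Above it, each converges exponentially to the stationary state, to an oscillation along a line, or to the pulse, which is unique up to symmetries and has an open basin of attraction. For clonal initial populations we determine which limit is selected.
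\end{abstract}

\section{Introduction}

Can two antagonistic species keep each other evolving forever in a constant environment? Van Valen's Red Queen hypothesis \cite{Van} says that they can. In the version known as the Chase Red Queen scenario \cite{Bro}, the host moves away from the phenotypes that the pathogen exploits best, and the pathogen follows. Such chases have been studied in differential equations for the mean traits \cite{Gav} and in multilocus models \cite{KG}.

Selection-mutation PDEs describe the whole distribution of phenotypes. Much is known about a single species tracking an optimum whose motion is prescribed, see for instance \cite{ABR,FM,RPBM}. For interacting species, the analyses in \cite{DSR,DBR} concern, respectively, a predator-prey example whose attractors are fixed points, and interactions that do not depend on the traits. Alfaro, Lavigne and Roques \cite{ALR} proposed a PDE system in which the motion should be generated by the interaction itself. Numerically, its solutions converge to pulses that either travel along a line or rotate along a circle. They proved that straight pulses exist when $n\le2$, the impact of the pathogen is small, and a small shift $\ell>0$ of the pathogen optimum imposes a direction. They left open the existence of rotating pulses and the development of non-perturbative methods. The symmetric case $\ell=0$ and the Cauchy problem were explored numerically only.

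In this work we construct both kinds of pulses in the symmetric model, without perturbation. We then prove, under weak selection, that the chase does emerge from the Cauchy problem. To our knowledge, neither result was known.

\section{The coevolution model}\label{s:model}

\paragraph{The system.} The densities $h(t,x)$ of hosts and $p(t,y)$ of pathogens, with $x,y\in\R^n$, solve
\begin{equation}\label{sys}
\left\{\begin{aligned}
\p_th&=\mu_H^2\Delta h+\big(R_H-\gamma_HH-\alpha_H^2|x|^2-\beta^2|x-\xb|^2-\rho_{\max}PK(x-\yb)\big)h,\\
\p_tp&=\mu_P^2\Delta p+\big(R_P-\gamma_PP/H-\alpha_P^2|y-\xb|^2\big)p,
\end{aligned}\right.
\end{equation}
where $K(x)=e^{-\theta|x|^2}$. Here $H(t),P(t)$ are the masses of $h,p$, and $\xb(t),\yb(t)$ are the means of $h/H$, $p/P$. All parameters are positive, except $\alpha_H\ge0$. This is the full model of \cite{ALR} with $\ell=0$. Its \emph{symmetries} are the time shifts, the group $O(n)$ and, if $\alpha_H=0$, the translations.

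\paragraph{Notation.} We write $\mu=\mu_H$ and
\[
a=\sqrt{\alpha_H^2+\beta^2},\quad v=\frac\mu a,\quad\kappa=2\mu a,\quad\tau=\frac1{2\mu_P\alpha_P},\quad r_P=R_P-n\mu_P\alpha_P,\quad\nu=\frac{\rho_{\max}}{\gamma_H\gamma_P},
\]
and we assume throughout that both species are viable:
\begin{equation}\label{viable}
R_H>n\mu a,\qquad r_P>0.
\end{equation}

\paragraph{Gaussian pathogens.} As in \cite{ALR,RPBM}, the second equation has Gaussian solutions. By direct computation, a Gaussian with mass $P$, mean $\yb$ and covariance $(\mu_P/\alpha_P)\mathrm{Id}$ solves it if and only if
\begin{equation}\label{gauss}
\tau\yb'=\xb-\yb,\qquad P'/P=r_P-\alpha_P^2|\xb-\yb|^2-\gamma_PP/H.
\end{equation}

\paragraph{Organization of the paper.} Section \ref{s:stat} introduces the stationary state and its characteristic function. The main results are stated in Section \ref{s:main} and discussed in Section \ref{s:disc}. The pulses are constructed in Section \ref{s:pulses}, and the Cauchy problem is treated in Section \ref{s:cauchy}. Appendix \ref{A} collects linear material, and Appendix \ref{B} checks the instability criteria.

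\section{The stationary state and its instability}\label{s:stat}

Let $E(q)$ be the principal eigenvalue of $-\mu^2\Delta+a^2|x|^2+qK$. It is continuous and increasing in $q\ge0$, with $E(0)=n\mu a$. By \eqref{viable}, there is a unique $q_*>0$ such that
\begin{equation}\label{qstar}
q_*=\nu r_P\big(R_H-E(q_*)\big).
\end{equation}
Let $\varphi_*$ be the corresponding eigenfunction with unit mass. As in \cite[Section 4]{ALR}, system \eqref{sys} has a unique positive radial steady solution, which we call \emph{the stationary state}. It has $\rho_{\max}P=q_*$, $\gamma_HH=R_H-E(q_*)$, $h=H\varphi_*$, and $p$ Gaussian. Set
\[
L=-\mu^2\Delta+a^2|x|^2+q_*K-E(q_*).
\]
On functions that are odd in $x_1$, the spectrum of $L$ is positive. So
\[
A(\lambda)=2\int x_1(\lambda+L)^{-1}(x_1\varphi_*)
\]
is holomorphic near $\{\re\lambda\ge0\}$. With $\sigma^2=\int x_1^2\varphi_*$, we define the \emph{characteristic function}
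\begin{equation}\label{chi}
\chi(\lambda)=\lambda\Big(\tau+\frac{\sigma^2}{2\mu^2}\Big)+\Big(\alpha_H^2-\tau\beta^2\lambda-\frac{\lambda^2}{4\mu^2}\Big)A(\lambda).
\end{equation}

To see its meaning, linearize \eqref{sys} and look for a mode that is odd in the first coordinate, with $\xb=e^{\lambda t}e_1$. The masses are not perturbed, and $\yb=\xb/(1+\tau\lambda)$ by \eqref{gauss}. The host responds with the mean $G(\lambda)e^{\lambda t}e_1$, where
\begin{equation}\label{G}
G(\lambda)=\int x_1(\lambda+L)^{-1}\Big[\Big(2\beta^2x_1+\frac{q_*\p_1K}{1+\tau\lambda}\Big)\varphi_*\Big].
\end{equation}
Such a mode therefore exists exactly when $G(\lambda)=1$.

\begin{lem}\label{l:chi}
We have $\chi(\lambda)=(1+\tau\lambda)(1-G(\lambda))$. Moreover $A(0)>0$, and $G(\lambda)\to0$ as $|\lambda|\to\infty$ with $\re\lambda\ge0$.
\end{lem}

\begin{proof}
From $L\varphi_*=0$ we get
\begin{equation}\label{id1}
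L(x_1\varphi_*)=-2\mu^2\p_1\varphi_*,\qquad L\p_1\varphi_*=-(2a^2x_1+q_*\p_1K)\varphi_*.
\end{equation}
Hence $q_*\p_1K\varphi_*=(L^2/(2\mu^2)-2a^2)(x_1\varphi_*)$. Since $(\lambda+L)^{-1}L^2=L-\lambda+\lambda^2(\lambda+L)^{-1}$,
\begin{equation}\label{id2}
\int x_1(\lambda+L)^{-1}(q_*\p_1K\varphi_*)=1-\frac{\lambda\sigma^2}{2\mu^2}+\Big(\frac{\lambda^2}{4\mu^2}-a^2\Big)A(\lambda),
\end{equation}
and the formula follows. The sign of $A(0)$ comes from Lemma \ref{l:half}. Finally, on odd functions, $(\lambda+L)^{-1}$ has norm at most $1/|\lambda|$ in the domain of every power of $L$. The first moment is continuous on this domain when the power is large.
\end{proof}

\section{Pulses and the Chase Red Queen scenario}\label{s:main}

\begin{defi}[Pulses]
Let $H,P>0$ be constants and let $\varphi,\psi$ be positive probability densities in the Schwartz class. When $\alpha_H>0$, a \emph{rotating pulse} is a solution of \eqref{sys} of the form
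\[
(h,p)=\big(H\varphi(e^{-\omega tJ}x),P\psi(e^{-\omega tJ}y)\big),
\]
where $J$ generates the rotations of a plane and $\xb(t)$ is not constant. When $\alpha_H=0$, a \emph{straight pulse} is a solution $\big(H\varphi(x-cte),P\psi(y-cte)\big)$ with $|e|=1$ and $c>0$.
\end{defi}

Our first result needs no small parameter.

\begin{theorem}[Instability creates a chase]\label{th:pulse}
Assume \eqref{viable}.
\begin{enumerate}
\item[(i)] Let $n\ge2$ and $\alpha_H>0$. If $\chi$ has a zero with positive real part, there is a rotating pulse.
\item[(ii)] Let $n\ge1$ and $\alpha_H=0$. If $\chi'(0)<0$, there is a straight pulse.
\end{enumerate}
\end{theorem}

\begin{prop}[The criteria are met]\label{p:crit}
The condition on $\chi$ in Theorem \ref{th:pulse} holds in each of the following cases.
\begin{enumerate}
\item[(a)] The other parameters are arbitrary, with $r_P>0$, and $R_H$ is large enough.
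\item[(b)] The parameters are those of \cite[Figure 2]{ALR}: $n=2$, $\mu_H^2=\mu_P^2=\rho_{\max}=0.1$, $R_H=4$, $R_P=\gamma_H=\alpha_P=\beta=\theta=1$, $\gamma_P=0.01$, and $\alpha_H=0.2$ or $\alpha_H=0$.
\end{enumerate}
\end{prop}

We turn to the Cauchy problem. The initial data are nonzero, nonnegative, compactly supported measures. They are \emph{clonal} if they have the form $(H_0\delta_{x_0},P_0\delta_{y_0})$. We consider the weak selection regime
\begin{equation}\label{weak}
\rho_{\max}=\ep\hat\rho,\qquad\alpha_H^2=\ep\hat\alpha_H^2,\qquad\alpha_P=\ep\hat\alpha_P,
\end{equation}
where $\hat\rho,\hat\alpha_P>0$, $\hat\alpha_H\ge0$ and all other parameters are fixed, with $R_H>n\mu\beta$. Define
\[
v_0=\frac\mu\beta,\qquad P^0=\frac{R_P(R_H-n\mu\beta)}{\gamma_H\gamma_P},\qquad b=2v_0\hat\alpha_H^2,\qquad k=2\mu_P\hat\alpha_P,
\]
\begin{equation}\label{g}
g(r)=2v_0\theta\hat\rho P^0\int_0^1N_u^{-1-n/2}e^{-\theta r/N_u}\,du,\qquad N_u=1+\theta v_0(1+u^2).
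\end{equation}
Then $g'<0$ and $g(+\infty)=0$. If $g(0)>b+k$, let $d_*>0$ solve $g(d_*^2)=b+k$.

We say that a solution \emph{converges to} a solution $S$ if, for some image $(h^*,p^*)$ of $S$ under a symmetry, the quantity
\[
\|h-h^*\|_{L^1}+\|p-p^*\|_{L^1}+|\xb-\xb^*|+|\yb-\yb^*|
\]
tends to $0$ exponentially as $t\to+\infty$.

\begin{theorem}[Long time behavior]\label{th:cauchy}
Let $n\ge1$, assume \eqref{weak}, and let $g(0)\ne b+k$. There is $\ep_0>0$, independent of the initial data, such that the following holds for $0<\ep<\ep_0$.
\begin{enumerate}
\item[(i)] If $g(0)<b+k$, there is no pulse, and every solution converges to the stationary state.
\item[(ii)] If $g(0)>b+k$ and $\alpha_H=0$, there is a straight pulse, unique up to symmetries. Every solution converges to it or to the stationary state.
\item[(iii)] If $g(0)>b+k$ and $\alpha_H>0$, there is a time-periodic solution whose means go back and forth along a line through $0$, called the \emph{oscillation}. If $n\ge2$, there is also a rotating pulse, unique up to symmetries. Every solution converges to the rotating pulse, to the oscillation, or to the stationary state.
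\item[(iv)] The initial data attracted by the pulse form an open set, for the weak convergence of measures supported in any given ball.
\end{enumerate}
As $\ep\to0$, the lag $|\xb-\yb|$ of the pulses tends to $d_*$. The straight pulse has speed $\sim\ep kd_*$. The rotating pulse has angular speed $\sim\ep\sqrt{bk}$, and its radii satisfy $|\yb|\to d_*\sqrt{k/b}$ and $|\xb|\to d_*\sqrt{1+k/b}$.
\end{theorem}

\begin{theorem}[Selection of the limit]\label{th:clonal}
Let $g(0)>b+k$ and $R\ge1$. For $\ep$ small enough, depending on $R$, the following holds for all clonal data with $|x_0|,|y_0|,H_0^{\pm1},P_0^{\pm1}\le R$.
\begin{enumerate}
\item[(i)] If $\alpha_H=0$, the limit is the straight pulse if and only if $x_0\ne y_0$.
\item[(ii)] If $\alpha_H>0$, the limit is the rotating pulse if $x_0,y_0$ are linearly independent, the stationary state if $x_0=y_0=0$, and the oscillation otherwise.
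\end{enumerate}
\end{theorem}

\section{Discussion}\label{s:disc}

Theorem \ref{th:pulse} and Proposition \ref{p:crit} answer the question of circular trajectories raised in \cite{ALR}, including for the parameters simulated there. They also show that the chase needs no imposed direction: a sufficiently productive host always supports one. Theorem \ref{th:clonal} (i) proves, under weak selection, the rule observed numerically in \cite{ALR}. The three regimes of Theorem \ref{th:cauchy} give the pathogen an optimum that moves at constant speed, oscillates on a line, or rotates. The first two are motions usually prescribed in single-species models.

Theorem \ref{th:pulse} (i) rests on a winding number, in the spirit of global Hopf bifurcation \cite{AY,Fie}. That theory gives branches, along which the period may blow up. Here we obtain a pulse at given parameter values. A reflection argument excludes zero angular speed, and the loss of viability excludes large radii.

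Theorem \ref{th:cauchy} rests on a cone estimate, as in the theory of inertial manifolds \cite{FST}. It reduces \eqref{sys}, uniformly in time, to a perturbed $n$-dimensional Rayleigh oscillator, which is of the same kind as the mean-trait model of \cite{Gav}. For this oscillator we adapt the Lyapunov function used by Kolon, Medynets and Popovici \cite{KMP} for self-propelled particles.

Several questions remain. We prove uniqueness and attractivity of the pulses only under \eqref{weak}, so for the simulated parameters we obtain existence alone. We do not treat the threshold case $g(0)=b+k$. For data that are not clonal, we do not prove that the basin of the pulse is dense.

\section{Proof of Theorem \ref{th:pulse}}\label{s:pulses}

\subsection{Reduction to a map of the plane}

Let $\alpha_H>0$. We identify the $(x_1,x_2)$ plane with $\mathbb C$ through $\zeta=x_1+ix_2$, and set $\cJ=Jx\cdot\nabla=x_1\p_2-x_2\p_1$. For $\omega,r\ge0$ we look for a pulse with $\xb(t)=re^{i\omega t}$. In view of \eqref{gauss}, we take $\yb(t)=\eta e^{i\omega t}$ with $\eta=r/(1+i\omega\tau)$.

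For $q\ge0$, let $(\Lambda,\varphi)$ be the principal eigenpair, given by Lemma \ref{l:eig}, of
\[
-\mu^2\Delta-\omega\cJ+V,\qquad V(x)=\alpha_H^2|x|^2+\beta^2|x-re_1|^2+qK(x-\eta).
\]
Since $\Lambda$ increases with $q$, the equation
\begin{equation}\label{q}
q=\nu\big(r_P-\alpha_P^2|r-\eta|^2\big)_+\big(R_H-\Lambda(\omega,r,q)\big)_+
\end{equation}
has a unique solution $q(\omega,r)\ge0$, and this solution is continuous. It equals $q_*$ when $r=0$. It is smooth near $\{r=0\}$, by the implicit function theorem.

The moment $M(\omega,r,q)=\int\zeta\varphi$ is smooth and vanishes for $r=0$. Hence
\[
F(\omega,r)=1-\frac{M(\omega,r,q(\omega,r))}{r}
\]
extends to a continuous map $[0,\infty)^2\to\mathbb C$, which is smooth near $\{r=0\}$.

Suppose that $F(\omega,r)=0$ with $\omega,r,q>0$. The function $\varphi$ is even in $x_3,\dots,x_n$, so its mean is $re_1$. Put $P=q/\rho_{\max}$ and $H=(R_H-\Lambda)/\gamma_H>0$. Then \eqref{q} is the second equation of \eqref{gauss} with $P'=0$. So $H\varphi(e^{-\omega tJ}x)$ and the Gaussian pathogen form a rotating pulse.

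\subsection{The boundary of the quadrant}

\begin{lem}\label{l:bdry}
There are $r_1,\omega_1>0$ such that:
\begin{enumerate}
\item[(i)] $\re F>0$ wherever $q=0$, and $q=0$ for $r\ge r_1$;
\item[(ii)] $\re F>0$ for $\omega\ge\omega_1$;
\item[(iii)] $F(\omega,0)=1-G(i\omega)$;
\item[(iv)] $F(0,r)>0$ for all $r\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $q=0$, then $\varphi$ is a Gaussian, whose mean satisfies $i\omega M=\kappa(\beta^2a^{-2}r-M)$. Thus $|M|/r\le\beta^2/a^2<1$. Integrating the eigenvalue equation gives $\Lambda=\int V\varphi\ge\alpha_H^2\beta^2r^2/a^2$. So $q=0$ for large $r$.

(ii) By (i), we may assume $q>0$. Then $r$, $q$, $\eta$ and $\Lambda$ are bounded. By Lemma \ref{l:eig}, $\varphi$ is bounded in each space $\Sigma^m$ of Appendix \ref{A}, uniformly in $\omega$. With $L_q=-\mu^2\Delta+a^2|x|^2+qK$, we have
\[
(L_q-\omega\cJ-\Lambda+\beta^2r^2)\varphi=\big(2\beta^2rx_1+qK(x)-qK(x-\eta)\big)\varphi,
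\]
and the right-hand side is $O(r)$ in each $\Sigma^m$. The operator $L_q$ is self-adjoint and commutes with $\cJ$. On $(\ker\cJ)^\perp$, the spectrum of $\cJ$ lies in $i\mathbb Z\setminus\{0\}$. There, the inverse of the operator on the left has norm at most $1/\omega$ for the norm $\|L_q^m\cdot\|_{L^2}$, which is equivalent to that of $\Sigma^{2m}$. The component of $\varphi$ in $\ker\cJ$ does not contribute to $M$. Hence $|M|\le Cr/\omega$.

(iii) We have $F(\omega,0)=1-\p_rM(\omega,0,q_*)$. Let $\zeta^*$ be the conjugate of $\zeta$. Differentiating the eigenvalue equation at $r=0$ gives $\p_r\Lambda=0$, by parity, and
\[
(L-\omega\cJ)\p_r\varphi=\re(\zeta^*f_1),\qquad f_1=\Big(2\beta^2-\frac{2\theta q_*K}{1+i\omega\tau}\Big)\varphi_*.
\]
Since $\cJ\zeta^*=-i\zeta^*$, we get $\p_r\varphi=\re(\zeta^*f_2)$, where $f_2$ is the radial function defined by $(i\omega+L)(x_1f_2)=x_1f_1$. Therefore $\p_rM=\frac12\int|\zeta|^2f_2=\int x_1^2f_2=G(i\omega)$.

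(iv) First, $F(0,0)=\chi(0)=\alpha_H^2A(0)>0$. Let $r>0$ and $\omega=0$, so that $\eta=r$ and $M$ is real. Let $x^\sharp$ be the reflection of $x$ across $\{x_1=r\}$. In $\{x_1>r\}$, the function $\Phi(x)=\varphi(x^\sharp)-\varphi(x)$ satisfies
\[
(-\mu^2\Delta+V-\Lambda)\Phi=4\alpha_H^2r(x_1-r)\varphi(x^\sharp)>0,
\]
and it vanishes on the boundary. By Lemma \ref{l:half}, $\Phi>0$. Hence $r-M=\int_{x_1>r}(x_1-r)\Phi>0$.
\end{proof}

\subsection{Rotating pulses}

By Lemma \ref{l:bdry} (i), it suffices to find a zero of $F$ in $(0,\infty)^2$. Suppose that there is none. Enlarge $\omega_1$ so that $|G(i\omega)|\le1/2$ for $\omega\ge\omega_1$. On $[0,\omega_1]\times(0,\infty)$, the map $F$ has a continuous argument $\Theta$ with $\Theta(0,r)=0$. Following the sides $r=r_1$ and $\omega=\omega_1$, where $\re F>0$, we find
\begin{equation}\label{wind}
|\Theta(\omega_1,r)|<\pi/2\qquad\text{for all }r>0.
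\end{equation}

Let $N\ge1$ be the number of zeros of $1-G$ in $\{\re\lambda>0\}$, counted with multiplicity. Consider the path from $0$ to $i\omega_1$ along the imaginary axis which avoids the finitely many imaginary zeros by half-circles of small radius $\delta$ on the right. We have $G(\lambda^*)=G(\lambda)^*$, $G\to0$ at infinity, and $1-G(0)>0$. By the argument principle, the argument of $1-G$ varies along this path by at most $-\pi N+\pi/6$.

On the straight parts of the path, the variation of $\Theta(\cdot,r)$ converges to that of $\arg(1-G)$ as $r\to0$, by Lemma \ref{l:bdry} (iii).

Now let $i\omega_*$ be a zero of order $m$, so that $F(\omega,0)\sim c_*(\omega-\omega_*)^m$. Along the half-circle, $\arg(1-G)$ varies by $m\pi+o(1)$ as $\delta\to0$. For small $\delta$ and $r$, the derivative $\p_\omega^m\re(F/c_*)$ does not vanish on $[\omega_*-\delta,\omega_*+\delta]$. So $\re(F(\cdot,r)/c_*)$ has at most $m$ zeros there. At the two ends, the argument of $F/c_*$ is within $o(1)$ of a multiple of $\pi$, when $r\to0$ and then $\delta\to0$. Hence $\Theta(\cdot,r)$ varies by at most $m\pi+o(1)$ on this interval.

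Adding these contributions gives $\limsup_{r\to0}\Theta(\omega_1,r)\le-\pi N+\pi/6$. This contradicts \eqref{wind} and proves (i).

\subsection{Straight pulses}

Let $\alpha_H=0$. For $c\ge0$, let $(\Lambda,\varphi)$ be the principal eigenpair of
\[
-\mu^2\Delta-c\p_1+\beta^2|x|^2+qK(x+c\tau e_1).
\]
Determine $q(c)$ by \eqref{q}, with $c\tau$ in place of $|r-\eta|$, and put $M(c)=\int x_1\varphi$. As above, a zero of $M$ with $c>0$ and $q(c)>0$ gives a straight pulse. If $q(c)=0$, which is the case for large $c$, then $M(c)=-c/\kappa<0$.

At $c=0$ the moment vanishes for every $q$, and $L\p_c\varphi=\p_1\varphi_*-\tau q_*\p_1K\varphi_*$. By \eqref{id1} and \eqref{id2},
\[
M'(0)=-\frac{\sigma^2}{2\mu^2}-\tau\big(1-\beta^2A(0)\big)=-\chi'(0)>0.
\]
The intermediate value theorem gives (ii).\qed

\section{Proof of Theorems \ref{th:cauchy} and \ref{th:clonal}}\label{s:cauchy}

In this section $\ep$ is small, and $C,c>0$ depend only on the fixed parameters, and on $R$ in statements about clonal data. Constants $C_S$, starting times, and the implicit constants and rates in exponentially small terms may also depend on $\ep$ and on the solutions. Both $C_S$ and the starting times depend on the data only through bounds on the supports and on $H(0)^{\pm1},P(0)^{\pm1}$.

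\subsection{The shape of the solutions}

Given continuous $(\xb,\yb,H,P)$ with $H,P>0$, the equations \eqref{sys} are linear and are solved by the Feynman--Kac formula. A solution of \eqref{sys} is a fixed point of the map that returns the means and masses. On bounded sets where $H,P$ are bounded below, the formula bounds the difference of two outputs at time $t$ by a constant times the integral over $[0,t]$ of the difference of the inputs. This gives local existence, uniqueness, and continuous dependence on the data in the topology of Theorem \ref{th:cauchy} (iv).

Set $T=\tanh(\kappa t)$ and $T_P=\tanh(t/\tau)$, where $1/\tau=\ep k$. Define $X,Y$ by
\[
X'=\kappa T(\beta^2a^{-2}\xb-X),\qquad\tau Y'=T_P(\xb-Y),\qquad(X,Y)(0)=(\xb,\yb)(0),
\]
and define the vector field $U$ by
\begin{equation}\label{U}
-\nabla\log h(t,X+z)=\frac z{vT}+\ep U(t,z).
\end{equation}
Let $D_0$ be the largest diameter of the two initial supports.

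\begin{lem}\label{l:shape}
For $j\ge0$ and $t>0$,
\[
\ep\|\nabla^jU\|_\infty\le C_j(m+m^{j+1}),\qquad m(t)=\frac{D_0}{\sinh\kappa t}+\rho_{\max}\int_0^te^{-\kappa(t-t')}P(t')\,dt'.
\]
The density $p/P$ is a mixture of Gaussians with covariance $(\mu_P/\alpha_P)T_P\mathrm{Id}$, whose centers are within $D_0/\cosh(t/\tau)$ of $Y$. For a pulse, the same holds for all $t\in\R$ with $T=T_P=1$, $D_0=0$, $m=\rho_{\max}P/\kappa$, and with $X,Y$ moving rigidly with the pulse.
\end{lem}

\begin{proof}
Up to a function of $t$, the potential in the host equation is $a^2|x-\beta^2a^{-2}\xb|^2+W$, where $W=\rho_{\max}PK(x-\yb)$. If $W=0$, the fundamental solution issued from $x'$ is a multiple of the Gaussian with covariance $vT\,\mathrm{Id}$ and center $X+(x'-X(0))/\cosh\kappa t$. Applied to the pathogen, this proves the claim on $p$.

Consider the Brownian bridge from $x'$ to $X(t)+z$, weighted by the quadratic potential. It is a Gaussian process of the form $\frac{\sinh\kappa t'}{\sinh\kappa t}z+B_{t'}$, where the law of $B$ does not depend on $z$. The Feynman--Kac formula therefore reads
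\[
h(t,X+z)=e^{-|z|^2/(2vT)}\int e^{-\Psi(z)}\,d\Pi(x',B),
\]
\[
\Psi(z)=-\frac{z\cdot(x'-X(0))}{v\sinh\kappa t}+\int_0^tW\Big(t',\frac{\sinh\kappa t'}{\sinh\kappa t}z+B_{t'}\Big)dt',
\]
with a positive measure $\Pi$ independent of $z$. Every derivative of $\Psi$ of positive order is $O(m)$. Differentiating $\log\int e^{-\Psi}d\Pi$ gives the bounds.

For a pulse, solve the two linear equations, with the coefficients of the pulse, from compactly supported data. By Lemma \ref{l:eig}, the normalized solutions converge to the profiles in the moving frame. The centers converge to the rigidly moving solutions of their linear equations, and the bounds pass to the limit.
\end{proof}

Let $\la\cdot\ra$ denote the average for the density $h(t,X+z)/H$. Integrating \eqref{U} against $1$ and $z$ gives
\begin{equation}\label{mom}
\xb-X=\la z\ra=-\ep vT\la U\ra,\qquad\la|z|^2\ra=vT\big(n-\ep\la z\cdot U\ra\big).
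\end{equation}
Moreover $H'\le H(R_H-\gamma_HH)$ and $P'\le P(R_P-\gamma_PP/H)$. So $H$, $P$, $\xb-X$ and $\yb-Y$ are bounded, $X$ and $Y$ grow at most linearly, and the mean fitnesses are locally bounded. The solutions are therefore global.

\subsection{A slow-fast system}

Put $d=X-Y$. We collect the transient terms in
\[
\xi=(\xi_1,\xi_2,\xi_3,\xi_4)=(1/T-1,\ 1-T_P,\ \yb-Y,\ \xi_4),
\]
where $\xi_4$ is the average of $|y'-\xb|^2-|Y-\xb|^2$ over the centers $y'$ of the mixture in Lemma \ref{l:shape}. From \eqref{sys}, \eqref{U} and \eqref{mom} we obtain
\begin{equation}\label{sf}
\left\{\begin{aligned}
X'&=-\ep\big(2v\hat\alpha_H^2TX+2\mu^2\beta^2a^{-2}T^2\la U\ra\big),\qquad Y'=\ep kT_P\big(d-\ep vT\la U\ra\big),\\
\p_tU&=\mu^2\Delta U-\frac\kappa T(z\cdot\nabla U+U)+(X'-2\ep\mu^2U)\cdot\nabla U+\hat\rho P\,\nabla K(z+d-\xi_3),\\
(1/H)'&=\gamma_H-\overline r_H/H,\qquad(1/P)'=\gamma_P/H-\overline r_P/P,
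\end{aligned}\right.
\end{equation}
where
\begin{align*}
\overline r_H&=R_H-n\beta^2vT+\ep\Big[\beta^2vT\la z\cdot U\ra+\ep\beta^2|vT\la U\ra|^2-\hat\alpha_H^2\la|X+z|^2\ra-\hat\rho P\la K(z+d-\xi_3)\ra\Big],\\
\overline r_P&=R_P-\tfrac n2\ep kT_P-\ep^2\hat\alpha_P^2\big(|d-\ep vT\la U\ra|^2+\xi_4\big).
\end{align*}
Time enters only through $\xi$.

If $b>0$, let $w=\sqrt{b/k}\,Y$, and let $Z$ be the $2\times n$ matrix with rows $w,d$. If $b=0$, the right-hand sides depend on $(X,Y)$ only through $d$. In that case we let $Z=d$ and omit $w$ from all formulas.

A solution is \emph{tame} on an interval if $|Z|$, $H^{\pm1}$, $P^{\pm1}$, $\|U\|_{C^2}$, $|\xi_3|$ and $|\xi_4|$ are bounded there by a constant $C_0$. It is \emph{eternal} if it is tame on $\R$ with $\xi\equiv0$.

\begin{lem}\label{l:tame}
For some $C_0$ independent of $\ep$ and of the data, every solution is eventually tame, with $|\xi|\le C_Se^{-\ep kt}$, and every pulse is eternal. The clonal solutions of Theorem \ref{th:clonal} are tame on $(0,\infty)$, with $C_0$ depending on $R$, and they all have the same $\xi$. On intervals of tameness, $\overline r_H,\overline r_P\ge c$.
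\end{lem}

\begin{proof}
We have $\limsup H\le R_H/\gamma_H$ and $\limsup P\le R_PR_H/(\gamma_P\gamma_H)$. So eventually $m\le C\ep$, and $U$ is bounded with all its derivatives. If $b>0$, the first line of \eqref{sf} gives an eventual bound on $X$, and then on $Y$. If $b=0$, it gives $d'=-\ep kT_Pd+O(\ep)$, and hence an eventual bound on $d$. Lemma \ref{l:shape} now bounds $\xi$. Next, $\overline r_H\ge R_H-n\mu\beta-C\ep$ and $\overline r_P\ge R_P-C\ep$, so that $1/H$ and $1/P$ are eventually bounded.

For a pulse, the quantities to be bounded do not depend on time. For clonal data $D_0=0$, so the same bounds hold from $t=0$ and $\xi_3=\xi_4=0$.
\end{proof}

We now use the slow time $s=\ep t$, and a dot for $d/ds$. Put $\omega_0=\sqrt{bk}$ and $f=b+k-g$, so that $f'>0$. We shall see that the limit equation is $\dot Z=\sM_0(|d|^2)Z$, that is
\begin{equation}\label{ode}
\dot w=\omega_0d,\qquad\dot d=-\omega_0w-f(|d|^2)\,d.
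\end{equation}
For a solution of \eqref{sys}, define the error $\cE$ by $\dot Z=\sM_0(|d|^2)Z+\cE$.

\subsection{The cone estimate}

We use the weighted norm $\|U\|=\sup|U|/\varpi$, where $\varpi=(N^2+|z|^2)^{1/2}$ and $N$ is a large constant. Given two solutions, $\delta$ denotes the difference between the first at time $s_1$ and the image of the second under some $O\in O(n)$ at time $s_2$. We put
\[
\phi=\|\delta U\|+N_1|\delta(1/P)|+N_2|\delta(1/H)|,
\]
with constants $1\ll N_1\ll N_2$ independent of $\ep$.

\begin{lem}\label{l:cone}
For any two solutions, possibly eternal, there is $s_0$ such that, for all $s_1,s_2\ge s_0$ and all $O$,
\begin{equation}\label{cone}
|\cE|\le C\ep,\qquad\phi\le C|\delta Z|+C_Se^{-k\min(s_1,s_2)},\qquad|\delta\cE|\le C\ep|\delta Z|+C_Se^{-k\min(s_1,s_2)}.
\end{equation}
If both solutions are eternal, this holds at all times with $C_S=0$. If both are clonal as in Theorem \ref{th:clonal}, with the same initial masses, and $s_1=s_2$, then \eqref{cone} holds with $C_S=0$, and $|\delta\dot Z|\le C|\delta Z|$ for all $s>0$.
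\end{lem}

\begin{proof}
We let both times run, keeping $s_1-s_2$ fixed, and denote by $D^+$ the upper derivative in $t$.

\emph{Step 1: two tools.} Suppose that a bounded field $\Phi$ solves
\[
\p_t\Phi=\mu^2\Delta\Phi-\frac\kappa T(z\cdot\nabla\Phi+\Phi)+B\cdot\nabla\Phi+\mathcal S,\qquad|B|\le1.
\]
For unit vectors $e$, the function $e\cdot\Phi/\varpi$ tends to $0$ at infinity. We evaluate its equation at a maximum over $(e,z)$, using $z\cdot\nabla\varpi\ge0$, $|\nabla\varpi|\le\varpi/N$ and $\Delta\varpi\le n\varpi/N^2$. For large $N$ this gives
\begin{equation}\label{max}
D^+\|\Phi\|\le-\tfrac\kappa2\|\Phi\|+\|\mathcal S\|.
\end{equation}

Next, the density defining $\la\cdot\ra$ is proportional to $\exp(-|z|^2/(2vT)-\ep\int_0^zU)$, with $U$ bounded. Its moments are uniformly bounded, and $|\int_0^z\delta U|\le C\|\delta U\|(1+|z|^2)$. Interpolate linearly between the exponents of two such densities. The derivative of an average is then a covariance, so that, for any fixed function $\psi$ of polynomial growth,
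\begin{equation}\label{av}
|\delta\la\psi\ra|\le C_\psi\big(\ep\|\delta U\|+|\delta\xi|\big).
\end{equation}

\emph{Step 2: a first estimate.} Subtract the equations \eqref{sf} for two tame solutions. By \eqref{max} and \eqref{av},
\begin{align}
|\delta X'|+|\delta Z'|&\le C\ep(\phi+|\delta Z|+|\delta\xi|),\label{d1}\\
D^+\|\delta U\|&\le-\tfrac\kappa2\|\delta U\|+C\big(|\delta P|+\ep\phi+|\delta Z|+|\delta\xi|\big),\label{d2}\\
D^+|\delta(1/P)|&\le-c|\delta(1/P)|+\gamma_P|\delta(1/H)|+C\big(\ep\phi+\ep|\delta Z|+|\delta\xi|\big),\label{d3}\\
D^+|\delta(1/H)|&\le-c|\delta(1/H)|+C\big(\ep\phi+\ep|\delta Z|+|\delta\xi|\big).\label{d4}
\end{align}
The coupling of order one is triangular. For suitable $N_1,N_2$ and a smaller $c$, we get $D^+\phi\le-2c\phi+C(|\delta Z|+|\delta\xi|)$. Together with \eqref{d1}, for $C_1$ large and then $\ep$ small,
\begin{equation}\label{c1}
D^+\big(\phi-C_1|\delta Z|\big)\le-c\big(\phi-C_1|\delta Z|\big)+C|\delta\xi|.
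\end{equation}
Since $\ep k<c/2$, integration gives the bound on $\phi$.

For eternal solutions we integrate from $-\infty$. For the clonal pair, $\delta\xi=0$ and $\phi(0^+)=0$. Hence $\phi\le C_1|\delta Z|$ for all $t>0$, and \eqref{d1} gives $|\delta\dot Z|\le C|\delta Z|$.

\emph{Step 3: a corrector.} Let $\kappa_0=2\mu\beta$, and let $U^0(z;d)$ be the bounded solution of
\[
\mu^2\Delta U^0-\kappa_0(z\cdot\nabla U^0+U^0)+\hat\rho P^0\nabla K(z+d)=0.
\]
With $\mathcal G$ a standard Gaussian vector, it is given by the Ornstein--Uhlenbeck formula
\[
U^0=\frac{\hat\rho P^0}{\kappa_0}\int_0^1\mathbb E\,\nabla K\Big(uz+d+\sqrt{v_0(1-u^2)/2}\;\mathcal G\Big)\,du.
\]
All its derivatives in $(z,d)$ are bounded. Let $\la\cdot\ra_0$ be the average for the centered Gaussian with covariance $v_0\mathrm{Id}$. Under this average, the random part of the argument of $\nabla K$ has covariance $\frac{v_0}2(1+u^2)\mathrm{Id}$. Convolving $K$ with the corresponding Gaussian gives $N_u^{-n/2}e^{-\theta|d|^2/N_u}$. Hence
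\begin{equation}\label{gd}
-2\mu^2\la U^0\ra_0=g(|d|^2)\,d.
\end{equation}

\emph{Step 4: the refined estimate.} From some time $t_1$ on we have $|\xi|\le\ep$, and then, by the last line of \eqref{sf}, $|P-P^0|\le C\ep$. The field $\tilde U=U-U^0(\cdot\,;d)$ solves the equation of Step 1 with $B=X'-2\ep\mu^2U$ and
\[
\mathcal S=\Big(\kappa_0-\frac\kappa T\Big)(z\cdot\nabla U^0+U^0)+B\cdot\nabla U^0-d'\cdot\nabla_dU^0+\hat\rho\big(P\nabla K(z+d-\xi_3)-P^0\nabla K(z+d)\big).
\]
We have $\|\mathcal S\|\le C\ep$, so $\|\tilde U\|\le C\ep$ eventually. Moreover, by \eqref{d1},
\[
\|\delta\mathcal S\|\le C\big(|\delta P|+\ep\phi+\ep|\delta Z|+|\delta\xi|\big).
\]
Thus \eqref{d2} holds for $\delta\tilde U$, with $\ep|\delta Z|$ in place of $|\delta Z|$. Define $\tilde\phi$ like $\phi$, with $\tilde U$ in place of $U$, so that $|\phi-\tilde\phi|\le C|\delta Z|$. Repeating Step 2 gives \eqref{c1} for $\tilde\phi-C_1\ep|\delta Z|$. Therefore
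\[
\tilde\phi\le C\ep|\delta Z|+C_Se^{-k\min(s_1,s_2)}.
\]
For eternal solutions $C_S=0$, as before. For the clonal pair, the term due to the initial time $t_1$ is at most
\[
Ce^{-c(t-t_1)}|\delta Z(t_1)|\le Ce^{-(c-C\ep)(t-t_1)}|\delta Z(t)|,
\]
which is less than $\ep|\delta Z(t)|$ for large $t$. So $C_S=0$ in this case too.

Finally, insert
\[
\la U\ra=\la U^0\ra_0+\la\tilde U\ra+\big(\la U^0\ra-\la U^0\ra_0\big)
\]
in the first line of \eqref{sf}. By \eqref{gd}, the leading terms are $\dot X=-bX+g(|d|^2)d$ and $\dot Y=kd$, which is \eqref{ode}. We have $|\la\psi\ra-\la\psi\ra_0|\le C_\psi\ep$ as in \eqref{av}. Together with \eqref{av}, this shows that $|\cE|\le C\ep$ and $|\delta\cE|\le C(\tilde\phi+\ep|\delta Z|+|\delta\xi|)$.
\end{proof}

The symmetry of the model gives the error a linear structure.

\begin{lem}\label{l:lin}
For $s\ge s_0$, there is a square matrix $\sM(s)$ such that
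\begin{equation}\label{lin}
|\dot Z-\sM Z|\le C_Se^{-ks},\qquad|\sM-\sM_0(|d|^2)|\le C\ep.
\end{equation}
For the clonal solutions of Theorem \ref{th:clonal} we may take $C_S=0$, and $\dot Z=\sM Z$ holds for all $s>0$ with $|\sM|\le C$.
\end{lem}

\begin{proof}
Compare the solution with its mirror image across $e^\perp$. By \eqref{cone}, $|\cE e|\le C\ep|Ze|+C_Se^{-ks}$ for every unit vector $e$. At a given time, choose an orthonormal basis $(e_i)$ of eigenvectors of $Z^TZ$. Split $\cE e_i$ into a part bounded by $C\ep|Ze_i|$ and a part bounded by $C_Se^{-ks}$. The vectors $Ze_i$ are orthogonal, so a matrix of norm at most $C\ep$ maps them to the first parts. This gives \eqref{lin}. In the clonal case, the same argument also applies to $|\dot Ze|\le C|Ze|$.
\end{proof}

\subsection{Long time behavior of $Z$}

\paragraph{The origin.} Suppose that $f(0)>0$, so that $f(0)\le f\le b+k$. For a small fixed $\eta>0$, put $Q=|Z|^2+\eta\,w\cdot d$. Along \eqref{ode},
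\[
\dot Q=-2f|d|^2+\eta\big(\omega_0|d|^2-\omega_0|w|^2-f\,w\cdot d\big)\le-cQ.
\]
By \eqref{lin}, $Z\to0$ exponentially for every solution.

From now on $f(0)<0$. In a fixed ball around $0$, the same computation for $Q=|Z|^2-\eta\,w\cdot d$ gives $\frac d{ds}\sqrt Q\ge c\sqrt Q-C_Se^{-ks}$. If
\begin{equation}\label{esc1}
|Z(s_1)|>C\,C_Se^{-ks_1}\quad\text{for some }s_1\ge s_0,
\end{equation}
then $\sqrt Q$ grows exponentially as long as $Z$ is in this ball. Hence $\liminf|Z|\ge c_1$, where $c_1>0$ is independent of $\ep$. If \eqref{esc1} fails, then $Z=O(e^{-ks})$.

If $b=0$ and \eqref{esc1} holds, then $\frac d{ds}|d|=-f(|d|^2)|d|+O(\ep)$ for large $s$. So $|d|$ is eventually within $C\ep$ of $d_*$.

\paragraph{Approach to the circles.} Let $b>0$. Define $\cL=|w\wedge d|=\sqrt{\det ZZ^T}$ and, following \cite{KMP},
\[
\cV=\tfrac12|Z|^2-d_*^2\log\cL\in(-\infty,+\infty].
\]
Since $\cL\le|Z|^2/2$, the minimum $\cV_*$ of $\cV$ is attained exactly on $\mathcal C=\{ZZ^T=d_*^2\mathrm{Id}\}$. By \eqref{lin}, $\dot\cL=(\tr\sM)\cL+O(e^{-ks})$ wherever $\cL>0$. Hence
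\begin{equation}\label{lyap}
\dot\cV\le-\mathcal D+C\ep+C_Se^{-ks}/\cL,\qquad\mathcal D=f(|d|^2)\big(|d|^2-d_*^2\big)\ge0.
\end{equation}

If $\mathcal D$ vanishes on an interval along a solution of \eqref{ode}, then $|d|=d_*$ there. Differentiating twice gives $w\cdot d=0$ and $|w|=d_*$. So this solution lies in the invariant set $\mathcal C$.

Fix a small $\eta>0$. The set $\{|Z|\le C_0,\ \cV\ge\cV_*+\eta\}$ is compact and disjoint from $\mathcal C$. So $\int_0^1\mathcal D$ is bounded below by some $3c_\eta>0$ along the solutions of \eqref{ode} starting in this set. Since $|\cE|\le C\ep$, for small $\ep$ we have $\int_s^{s+1}\mathcal D\ge2c_\eta$ whenever $Z(s)$ is in this set.

Let $C_2$ be a large constant, and suppose that
\begin{equation}\label{esc2}
\ep\,\cL(s_1)>C_2C_Se^{-ks_1}\quad\text{for some }s_1\ge s_0.
\end{equation}
As long as $\cL\ge\cL(s_1)/C_2$, the last term in \eqref{lyap} is at most $\ep$. Then $\cV$ increases by at most $C\ep$ within any unit interval. It decreases by at least $c_\eta$ across any unit interval at whose beginning $\cV\ge\cV_*+\eta$. Thus $\cV\le\cV(s_1)+1$. Since $|Z|\le C_0$, this gives $\cL>\cL(s_1)/C_2$ if $C_2$ is large. The condition therefore holds for all $s\ge s_1$, and eventually $\cV\le\cV_*+2\eta$.

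If \eqref{esc2} fails, then $\cL=O(e^{-ks})$.

\paragraph{Convergence to the pulses.} Assume that $b=0$ and \eqref{esc1} holds, or that $b>0$ and \eqref{esc2} holds. We have shown that the Gram matrix $I=ZZ^T$ eventually stays in a neighborhood of $I_*=d_*^2\mathrm{Id}$, which is as small as we wish when $\ep$ is small. With $\sN=\dot ZZ^TI^{-1}$, we have
\[
\dot I=\sN I+I\sN^T,\qquad\dot Z=\sN Z+O(e^{-ks}),\qquad\sN=\sM_0(|d|^2)+\cE Z^TI^{-1}.
\]
By polar decomposition, any two such matrices $Z$ can be aligned by some $O\in O(n)$ so that $|\delta Z|\le C|\delta I|$. The matrix $\sN$ is invariant under $O(n)$, so \eqref{cone} gives
\[
|\delta(\sN-\sM_0)|\le C\ep|\delta I|+C_Se^{-k\min(s_1,s_2)}.
\]

The point $I_*$ is a linearly stable equilibrium of the closed equation $\dot I=\sM_0I+I\sM_0^T$. Indeed, let $\gamma=2d_*^2f'(d_*^2)>0$. If $b=0$, the eigenvalue is $-\gamma$. If $b>0$, in the variables $(|w|^2,w\cdot d,|d|^2)$ the Jacobian matrix is
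\[
\begin{pmatrix}0&2\omega_0&0\\-\omega_0&0&\omega_0\\0&-2\omega_0&-\gamma\end{pmatrix}.
\]
Its characteristic polynomial $\lambda^3+\gamma\lambda^2+4\omega_0^2\lambda+2\omega_0^2\gamma$ satisfies the Routh--Hurwitz condition.

In an adapted Euclidean norm, we deduce that
\[
\frac d{ds}|\delta I|\le-c|\delta I|+C_Se^{-k\min(s_1,s_2)}
\]
for any two such solutions and any time shift. So $I$ and $\sN$ converge exponentially, to limits $I_\ep,\sN_\ep$ which are the same for all these solutions. These limits tend to $I_*$ and $\sM_0(d_*^2)$ as $\ep\to0$.

Since $\sN_\ep I_\ep+I_\ep\sN_\ep^T=0$, the matrix $I_\ep^{-1/2}\sN_\ep I_\ep^{1/2}$ is skew-symmetric. So $e^{s\sN_\ep}$ is bounded on $\R$, and
\[
Z=Z^*+O(e^{-cs}),\qquad Z^*(s)=e^{s\sN_\ep}Z_\infty,\qquad Z_\infty Z_\infty^T=I_\ep.
\]
If $b=0$, then $Z^*$ is constant. If $b>0$, it is a uniform rotation of $Z_\infty$ in the plane spanned by its rows, with angular speed $\omega_0+o(1)$. In both cases $Z^*$ is unique up to $O(n)$.

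\paragraph{Convergence to the oscillation.} The remaining case is $b>0$, $\liminf|Z|\ge c_1$ and $\cL=O(e^{-ks})$. Let $\Pi=Z^TZ/|Z|^2$ and $\mathsf S=Z^T(\sM+\sM^T)Z$. By \eqref{lin},
\[
\dot\Pi=|Z|^{-2}(\mathsf S-\Pi\tr\mathsf S)+O(e^{-ks}).
\]
The first term vanishes when $Z$ has rank one, and $Z$ is within $C\cL$ of such a matrix. So $\dot\Pi=O(e^{-ks})$, and $\Pi$ converges to $ee^T$ for some unit vector $e$. Therefore $Z=\mathsf z\,e^T+O(e^{-ks/2})$, where $\mathsf z=Ze\in\R^2$. After a rotation, $e=e_1$. Then $\mathsf z$ solves \eqref{ode} with $n=1$, up to an error which satisfies \eqref{cone} with $k/2$ in place of $k$.

For $n=1$, \eqref{ode} is a Li\'enard system. We check that it has a unique cycle and that this cycle is hyperbolic. Forward orbits are bounded, since $\dot X=-bX+O(1)$ and $\dot Y=k(X-Y)$. The only equilibrium is the origin, which is repelling. Put $\tilde f=f+2d^2f'$, the opposite of the divergence, and $\Omega=d\dot w-w\dot d$. A computation gives
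\[
\dot\Omega=-\tilde f\,\Omega+2\omega_0d^4f'(d^2).
\]
A cycle meets $\{w=0\}$, where $\Omega>0$. So $\Omega>0$ on the whole cycle, and $\oint\tilde f=\oint2\omega_0d^4f'/\Omega>0$. All cycles are thus hyperbolic and attracting. They are nested, and by the Poincar\'e--Bendixson theorem there is exactly one, say $\Gamma$. It attracts the annulus $\{c_1/2\le|\mathsf z|\le C_0\}$ uniformly.

For small $\ep$, it follows that $\mathsf z$ eventually stays as close to $\Gamma$ as we wish. It crosses the transversal $\{d=0,\ w>0\}$ at times $s_j$ and points $w_j$. Compare two such solutions over one turn, starting from crossings $(s_j,w_j)$ and $(s'_l,w'_l)$. By \eqref{cone}, their difference solves the variational equation along $\Gamma$, up to an error $o(1)|\delta\mathsf z|+C_Se^{-k\min(s_j,s'_l)/2}$, where $o(1)\to0$ as $\ep\to0$. Hence, for a fixed $\vartheta<1$,
\[
|w_{j+1}-w'_{l+1}|\le\vartheta|w_j-w'_l|+C_Se^{-k\min(s_j,s'_l)/2}.
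\]
The same bound, multiplied by $C$, holds for the difference of the return times and for $\delta\mathsf z$ during the turn. So the crossing points, the return times and the successive turns converge exponentially, and their limits do not depend on the solution. We conclude that $Z=Z^*+O(e^{-cs})$, where $Z^*$ is periodic, is carried by a line, and is unique up to $O(n)$ and time shifts.

\subsection{End of the proof}

\paragraph{The limit solution.} In every case, $Z-Z^*$ tends to $0$ exponentially, where $Z^*$ is constant or periodic. Shift the solution by multiples of a period, and recenter it in space if $b=0$. By Lemmas \ref{l:shape} and \ref{l:tame}, a subsequence converges locally uniformly, with uniform Gaussian tails. The limit is an eternal solution $S^*$ whose slow variable is $Z^*$.

By \eqref{cone} with $C_S=0$, the value of $Z$ determines $(U,H,P)$ among eternal solutions. So $S^*$ inherits every symmetry of $Z^*$, modulo translations if $b=0$. There are four cases.
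\begin{itemize}
\item If $Z^*=0$, then $S^*$ is radial and steady, so it is the stationary state.
\item If $b=0$ and $Z^*=d\ne0$, then $S^*$ travels with constant velocity $Y'=\ep k(d+O(\ep))\neq0$, so it is a straight pulse.
\item If $Z^*$ rotates, then $S^*$ is a rotating pulse.
\item Otherwise $S^*$ is periodic and its means lie on a line. It is the oscillation.
\end{itemize}
In each case $S^*$ is unique up to symmetries, because $Z^*$ is.

Now apply \eqref{cone} to the original solution and $S^*$. It shows that $\phi\to0$ exponentially. If $b=0$, \eqref{d1} shows that $\delta X$ has a limit, reached exponentially, which we remove by a translation. By \eqref{U}, \eqref{mom} and Lemma \ref{l:shape}, the solution converges to $S^*$.

\paragraph{Selection and existence.} For clonal data, Lemma \ref{l:lin} gives $|\dot Z|\le C|Z|$ and $|\dot\cL|\le C\cL$ for all $s>0$. So each of $Z$ and $\cL$ vanishes either identically or never. Since $C_S=0$, condition \eqref{esc1} is equivalent to $Z(0)\ne0$, and \eqref{esc2} is equivalent to $\cL(0)\ne0$. We have $d(0)=x_0-y_0$ and $\cL(0)=\sqrt{b/k}\,|x_0\wedge y_0|$. This proves Theorem \ref{th:clonal}. Taking $R=1$ shows that all the limits listed in Theorem \ref{th:cauchy} exist.

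\paragraph{Uniqueness and openness.} Any pulse is eternal by Lemma \ref{l:tame}, so the analysis above applies to it. Its Gram matrix $I$ is constant. It is nonzero, since otherwise the pulse would be the stationary state. This is impossible if $f(0)>0$. If $f(0)<0$, it excludes convergence to the stationary state and to the oscillation, so $I=I_\ep$. By \eqref{cone}, the pulse is then an image of the one constructed above. Its asymptotics follow from $I_\ep\to I_*$ and $\sN_\ep\to\sM_0(d_*^2)$.

Finally, $s_0$ and $C_S$ are locally uniform in the data. A solution converging to the pulse satisfies the strict inequality \eqref{esc1} if $b=0$, or \eqref{esc2} if $b>0$, at some time. By continuous dependence, so do all nearby solutions. This proves (iv) and completes the proof of Theorem \ref{th:cauchy}.\qed

\appendix

\section{Principal eigenelements}\label{A}

Let $\mathcal H=-\mu^2\Delta+a^2|x|^2$, and let $\Sigma^m$ be the domain of $\mathcal H^{m/2}$, with norm $\|\cdot\|_m$. It consists of the functions $\phi$ such that $x^\alpha\p^{\alpha'}\phi\in L^2$ for $|\alpha|+|\alpha'|\le m$. For large $m$ it embeds in $L^\infty$ and in $L^1((1+|x|)dx)$. The intersection of these spaces is the Schwartz class.

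\begin{lem}\label{l:eig}
For $\omega,c\in\R$, $q\ge0$ and $\mathbf b,\eta\in\R^n$, the operator
\[
\mathcal A=\mathcal H-\omega\cJ-c\p_1+\mathbf b\cdot x+qK(x-\eta)
\]
has a unique eigenpair $(\Lambda,\varphi)$ such that $\varphi$ is a positive probability density in the Schwartz class. This pair depends smoothly on the parameters in $\R\times\Sigma^m$, and $\p_q\Lambda>0$. For nonnegative $\phi\ne0$ in $L^2$, $e^{-t(\mathcal A-\Lambda)}\phi$ converges in $L^2$ to a positive multiple of $\varphi$. The norm $\|\varphi\|_m$ is bounded when $\Lambda,c,q,\mathbf b,\eta$ are bounded, uniformly in $\omega$.
\end{lem}

\begin{proof}
By the Feynman--Kac formula, the kernel of $e^{-t\mathcal A}$ is a Gaussian in $2n$ variables times a factor in $[e^{-qt},1]$. It is positive and square integrable, and it depends continuously on the parameters in $L^2$. We use Jentzsch's theorem \cite[Chapter V]{Sch}: the spectral radius of a compact operator with positive kernel is an algebraically simple, strictly dominant eigenvalue, with positive eigenfunctions for the operator and its adjoint. This gives $(\Lambda,\varphi)$, its uniqueness and continuity, and the convergence.

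The operator $\cJ$ is skew-adjoint, commutes with $\mathcal H$, and maps $\Sigma^{m+2}$ to $\Sigma^m$. So $\mathcal H-\omega\cJ$ is an isomorphism between these spaces, whose inverse has norm at most $1$. The other terms of $\mathcal A$ map $\Sigma^{m+1}$ to $\Sigma^m$. Thus $\mathcal A-\Lambda$ is Fredholm of index zero, $\varphi$ is in the Schwartz class, and $\|\varphi\|_{m+2}\le C\|\varphi\|_{m+1}$ with $C$ independent of $\omega$. By interpolation, $\|\varphi\|_m\le C\|\varphi\|_0$. The uniform bound follows from $\|\varphi\|_0^2\le\|\varphi\|_{L^1}\|\varphi\|_\infty\le C\|\varphi\|_m$ for large $m$.

Smoothness follows from simplicity and the implicit function theorem. Pairing with the adjoint eigenfunction gives $\p_q\Lambda>0$.
\end{proof}

\begin{lem}\label{l:half}
Let $V$ be a smooth confining potential, and let $\Lambda$ be the principal eigenvalue of $-\mu^2\Delta+V$ in $\R^n$. For $\lambda\ge0$, the Dirichlet realization of $-\mu^2\Delta+V-\Lambda+\lambda$ in a half-space has a positivity improving inverse.
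\end{lem}

\begin{proof}
The Dirichlet principal eigenvalue of the half-space is larger than $\Lambda$, so the maximum principle applies.
\end{proof}

\section{Proof of Proposition \ref{p:crit}}\label{B}

By Lemma \ref{l:chi}, $\chi(\lambda)>0$ for large real $\lambda$. So when $\alpha_H>0$ it suffices to find $\lambda>0$ such that $\chi(\lambda)<0$. We write $\varphi,q,E$ for $\varphi_*,q_*,E(q_*)$, and $\la\cdot\ra$ for the average under $\varphi$. For a radial function $m(r)$,
\begin{equation}\label{Lm}
L(x_1m\varphi)=-\mu^2\Big[m''+\frac{n+1}rm'+\frac{2\varphi'}{r\varphi}(rm)'\Big]x_1\varphi.
\end{equation}
By Lemma \ref{l:half}, for $\lambda\ge0$ and $\Xi>0$,
\begin{equation}\label{sub}
(\lambda+L)(x_1m\varphi)\le\Xi\,x_1\varphi\ \text{ in }\{x_1>0\}\quad\Longrightarrow\quad A(\lambda)\ge2\la x_1^2m\ra/\Xi.
\end{equation}

\paragraph{(a) Large host growth rate.} By \eqref{qstar}, $q\to\infty$ as $R_H\to\infty$. Let $\varrho=\theta^{-1}\log q$. A test function supported in a unit ball centered at distance $\sqrt\varrho+1$ from the origin gives $E\le(1+o(1))a^2\varrho$. Since $E=\la a^2r^2+qK\ra$, we get $n\sigma^2\le(1+o(1))\varrho$.

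Fix $\delta\in(0,1)$ and let $R^2=(1-\delta)\varrho$. In the ball $B_R$ we have $qK\ge q^\delta>E$ for large $q$. So $\varphi$ is subharmonic there, whence $\varphi'\ge0$ on $[0,R]$. Moreover $\int_{B_R}\varphi\le Eq^{-\delta}\to0$.

Choose a smooth function $0<m_1\le1$, equal to $1$ near $0$, such that $rm_1(r)$ is nondecreasing and equals $1-\delta$ for $r\ge1$. For $m=m_1(r/R)$, the last term in the bracket of \eqref{Lm} is nonnegative, and the others are $O(R^{-2})$. So \eqref{sub} gives
\[
A(\lambda)\ge\frac2n\,\frac{(1-\delta)^2\varrho\,(1-o(1))}{\lambda+C_\delta/\varrho}.
\]
If $\alpha_H=0$, then $A(0)\ge c\varrho^2$ while $\sigma^2=O(\varrho)$, so $\chi'(0)<0$. If $\alpha_H>0$, fix $\lambda>\alpha_H^2/(\tau\beta^2)$. Letting $R_H\to\infty$ and then $\delta\to0$ in \eqref{chi}, we find
\[
\limsup\frac{n\chi(\lambda)}\varrho\le-2\Big(\tau\beta^2-\frac{\alpha_H^2}\lambda\Big)<0.
\]

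\paragraph{(b) The simulated parameters.} Here $n=2$ and $\tau=1/(2\mu)$. We use the variable $s=ar^2/\mu$, for which $dx$ is proportional to $ds$, and primes now denote $d/ds$. We also set $y=3/(s+3)\in(0,1]$. With $Q=q/(4\mu a)$, $\mathsf e=E/(4\mu a)$ and $\vartheta=\mu/a\in(0.31,1/3)$,
\begin{equation}\label{rad}
(s\varphi')'=\big(s/4+Qe^{-\vartheta s}-\mathsf e\big)\varphi,\qquad Q=\nu r_P\big(1/(\mu a)-\mathsf e\big).
\end{equation}
We have $3.675<\nu r_P<3.676$ and $1/(\mu a)>3.1$. Moreover $1/(\mu a)<3.101$ if $\alpha_H=0.2$, and $1/(\mu a)<3.163$ if $\alpha_H=0$.

\emph{Step 1: the eigenvalue.} The test function $se^{-s/2}$ gives $\mathsf e\le1+Q(1+\vartheta)^{-3}\le1+0.445Q$. With \eqref{rad}, this yields $Q\ge2.92$, and hence $Q\vartheta>0.9$. In turn, $4\mathsf e\le9.23$ if $\alpha_H=0.2$, and $4\mathsf e\le9.48$ if $\alpha_H=0$. Integrating \eqref{rad},
\begin{equation}\label{mean}
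\la s\ra\le4\mathsf e-11.68\,\la e^{-s/3}\ra.
\end{equation}

\emph{Step 2: a comparison profile.} Let $\underline\varphi=(s+3)^3e^{-3s/5}$. The derivative of $(s\underline\varphi')'/\underline\varphi$ is $0.36-2.2y^2+\frac43y^3$. We claim that
\begin{equation}\label{poly}
2.2y^2-\tfrac43y^3-0.11\le0.12\,(9y-2)_+\le0.9\,e^{1-1/y}\le Q\vartheta e^{-\vartheta s}.
\end{equation}
The cubic is increasing and is negative at $y=2/9$. Its difference with $0.12(9y-2)$ has its only local maximum at $y=(1.1+\sqrt{0.13})/2$, with a value below $-0.004$. This gives the first inequality. The function $e^{1-1/y}$ is convex on $(0,1/2]$ and concave on $[1/2,1]$. Its tangent at $1/3$ is $e^{-2}(9y-2)$, which is less than $1$ at $y=1$. This gives the second. The third follows from $1/y-1=s/3$.

By \eqref{poly}, the function $(s\varphi')'/\varphi-(s\underline\varphi')'/\underline\varphi$ is nonincreasing. So the Wronskian $s(\varphi'\underline\varphi-\varphi\underline\varphi')$ first increases and then decreases. It vanishes at $0$ and at infinity, so it is nonnegative. Therefore
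\begin{equation}\label{logder}
\varphi'/\varphi\ge y-3/5,
\end{equation}
and every nondecreasing function has a larger average under $\varphi$ than under $\underline\varphi$.

Let $\la\cdot\ra_-$ be the average under $\underline\varphi$. Elementary integration gives
\[
\la s\ra_->4.2,\qquad\la s/y\ra_-<13.36,\qquad\la e^{-s/3}\ra_->0.36.
\]
By H\"older's inequality, $\la s\sqrt y\ra_-\ge\la s\ra_-^{3/2}\la s/y\ra_-^{-1/2}>2.35$.

\emph{Step 3: a subsolution.} Write $\lambda=4\mu a\eta$ and take $m=1+c\sqrt y$ with $c>0$, so that $m+2sm'=1+cy^{3/2}>0$. By \eqref{Lm} and \eqref{logder},
\begin{align*}
\frac{(\lambda+L)(x_1m\varphi)}{4\mu a\,x_1\varphi}&=\eta m-sm''-2m'-\frac{\varphi'}\varphi(m+2sm')\\
&\le\eta+\tfrac35-y+c\sqrt y\,\big(\eta+\tfrac{41}{60}y-\tfrac34y^2\big)\le\eta+\tfrac35+\tfrac14c^2(\eta+0.156)^2.
\end{align*}
The last expression is less than $1$ for $(\eta,c)=(0.15,3.25)$ and for $(\eta,c)=(0,8)$. In both cases \eqref{sub} gives $A(\lambda)\ge\la sm\ra/(4a^2)$. Note also that $\sigma^2=\mu\la s\ra/(2a)$.

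\emph{Step 4: conclusion.} If $\alpha_H=0$, we take $(\eta,c)=(0,8)$ and obtain
\[
4\mu\chi'(0)=2+\la s\ra-2A(0)\le2+\tfrac12\la s\ra-4\la s\sqrt y\ra\le2+4.74-9.4<0.
\]
If $\alpha_H=0.2$, we take $(\eta,c)=(0.15,3.25)$. Then
\[
\frac{\chi(\lambda)}\eta\le2a+\la s\ra-\Big(\eta+\frac1{2a}-\frac{\alpha_H^2}{4a^2\eta}\Big)\la sm\ra\le2.04+\la s\ra-0.576\,\la sm\ra.
\]
By \eqref{mean}, this is at most $5.96-\la1.87\,s\sqrt y+4.95\,e^{-s/3}\ra$. The function being averaged is increasing, because $(s\sqrt y)'=\frac12(1+y)\sqrt y\ge y\ge e^{-s/3}$. By Step 2, its average is at least $1.87\times2.35+4.95\times0.36>6.17$. Hence $\chi(\lambda)<0$.\qed

\end{document}
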